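\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}

\newcommand{\defi}[1]{\emph{#1}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\calT}{{\mathcal T}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\smallmat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Linear bounds for isogenies and $\ell$-adic images]{Linear bounds for isogenies and $\ell$-adic images\\ of elliptic curves over number fields}
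\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G18; Secondary 11G05, 11F80}

\begin{abstract}
Let $\ell\in\{3,5,7,11\}$, and let $E$ be an elliptic curve without complex multiplication over a number field $K$ of degree $d$. When $d$ is odd, we show that a cyclic isogeny of $\ell$-power degree on $E$ that is defined over $K$ has degree at most $2880(\ell-1)^2d$. For arbitrary $d$, the same bound holds with an extra factor that is determined by the isogeny character. We deduce an explicit bound, linear in $d$, for the index of the projective $\ell$-adic image of $E$ when $E$ has potentially ordinary or potentially multiplicative reduction at one tamely ramified prime above $\ell$. The dependence on $d$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $E$ be an elliptic curve over a number field $K$ of degree $d$, and let $\ell$ be a prime. The group $\Gal_K:=\Gal(\Qbar/K)$ acts on the $\ell$-adic Tate module of $E$ through a representation
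\[
\rho_{E,\ell^\infty}\colon \Gal_K\to\GL_2(\ZZ_\ell),
\]
whose determinant is the cyclotomic character $\chi$. Suppose that $E$ does not have complex multiplication (CM). Serre \cite{Serre72} proved that the image is open, and it follows from a theorem of Cadoret and Tamagawa \cite{CT} that its index is bounded in terms of $\ell$ and $d$. Their proof rests on Faltings' theorems and gives no value for the bound.

Images that occur for infinitely many $j$-invariants are much better understood. For $K=\QQ$ they were classified by Sutherland and Zywina \cite{SZ}. In general, a modular curve with infinitely many points of degree $d$ has index $O(d)$, by results of Frey \cite{Frey} and Abramovich \cite{Abramovich}. The difficulty lies with the finite exceptional sets that such results leave undetermined. In this article we prove that, for four primes $\ell$ and for large classes of curves, the exceptional $j$-invariants satisfy the same linear bound as the infinite families.

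We begin with isogenies. Suppose that $E$ has a $\Gal_K$-stable cyclic subgroup of order $\ell^n$. The quotient map factors as a chain of $\ell$-isogenies
\begin{equation}\label{E:chain}
E=E_0\to E_1\to\cdots\to E_n.
\end{equation}
Let $\lambda\colon\Gal_K\to(\ZZ/\ell^n\ZZ)^\times$ give the action on the subgroup, and put $\theta:=\lambda^2\chi^{-1}$; this is the ratio of the two diagonal characters of $E[\ell^n]$. We define the \defi{depth} of the isogeny to be the largest integer $0\le k\le n$ for which $\theta^2\equiv1\pmod{\ell^k}$. Thus the depth is $0$ unless $\theta$ has order at most $2$ modulo~$\ell$. Put
\[
C_\ell:=2880(\ell-1)^2.
\]

\begin{theorem}\label{T:main}
Let $\ell\in\{3,5,7,11\}$. Let $E$ be a non-CM elliptic curve over a number field $K$ of degree $d$ that admits a cyclic isogeny of degree $\ell^n$ and depth $k$ over $K$.
\begin{enumerate}
\item\label{T:main i} If $d$ is odd, then $\ell^n\le C_\ell\, d$. The same holds for any $d$ if no two of the curves in \eqref{E:chain} have $j$-invariants that are conjugate over $\QQ$.
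\item\label{T:main ii} In all cases, $\ell^n\le C_\ell\,\ell^{k+1}d$.
\end{enumerate}
\end{theorem}

In particular, every point of $X_0(\ell^n)$ whose degree is odd and less than $\ell^n/C_\ell$ is a cusp or a CM point.

\begin{remark}
Only the constants in Theorem~\ref{T:main} can be improved, as far as the dependence on $d$ is concerned. If $g$ is the genus of $X_0(\ell^n)$, there is a function over $\QQ$ whose only pole is at the cusp $\infty$ and has order $2g+1\le\frac29\ell^n+3$. Hilbert's irreducibility theorem then gives infinitely many points of this odd degree, and only finitely many of them are CM points. For (\ref{T:main ii}), take $E/\QQ$ with $\rho_{E,\ell^\infty}$ surjective. It acquires a cyclic isogeny of degree $\ell^n$ and depth at most $1$ over a field of degree $(\ell+1)\ell^{n-1}$.
\end{remark}

\subsection{$\ell$-adic representations}

Denote by $G_E$ the image of $\rho_{E,\ell^\infty}(\Gal_K)$ in $\PGL_2(\ZZ_\ell)$. Theorem~\ref{T:main} bounds the index of $G_E$ as soon as one diagonalizable element of infinite order is known.

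\begin{theorem}\label{T:ell-adic}
Let $\ell\in\{3,5,7,11\}$, and let $E$ be a non-CM elliptic curve over a number field $K$ of degree $d$. Suppose that some element of $\rho_{E,\ell^\infty}(\Gal_K)$ has distinct eigenvalues in $\ZZ_\ell^\times$ whose ratio $\alpha$ satisfies $\ord_\ell(\alpha-1)=k\ge1$. Then
\[
[\PGL_2(\ZZ_\ell):G_E]\le C_\ell\,\ell^{3k+1}d.
\]
\end{theorem}

A single prime of $K$ can supply such an element.

\begin{corollary}\label{C:ordinary}
Let $\ell\in\{3,5,7,11\}$, and let $E$ be a non-CM elliptic curve over a number field $K$ of degree $d$. Suppose that $E$ has potentially ordinary or potentially multiplicative reduction at some prime of $K$ above $\ell$, and let $e$ be the largest power of $\ell$ dividing the ramification index of that prime. Then
\[
[\PGL_2(\ZZ_\ell):G_E]\le C_\ell\,\ell^{4}e^3d.
\]
\end{corollary}

Nothing is assumed about the other primes above $\ell$.

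\begin{remark}\label{R:limits}
One would like a bound that is linear in $d$ for every prime $\ell$ and every non-CM curve. Our results fall short of this in three ways.
\begin{enumerate}
\item They cover only four primes. The restriction comes entirely from Proposition~\ref{P:rank}. For any odd prime for which the conclusion of that proposition holds, our proofs apply with $C_\ell$ replaced by $\max\{C_\ell,\ell^5\}$. Lemma~\ref{L:criterion} gives a sufficient condition that involves only finitely many mod $\ell$ representations.
\item They do not treat non-split Cartan subgroups, and this is the reason for the factor $\ell^k$. A non-CM point of degree $d$ on $X_{\rm ns}^+(\ell^m)$ yields a point of degree at most $2(\ell+1)\ell^{m-1}d$ on $X_0(\ell^{2m})$. Removing the factor would therefore bound $\ell^m$ linearly in $d$.
\item They concern the projective image, and so say nothing about the scalars in $\rho_{E,\ell^\infty}(\Gal_K)$.
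\end{enumerate}
\end{remark}

\subsection{Overview}

In \S\ref{S:modular}, we describe the non-CM points of $X_0(\ell^m)$ as paths in a tree and recall a lower bound for the gonality.

In \S\ref{S:ranks}, we show that every factor of $J_0(\ell^m)$ with root number $+1$ has rank $0$, for all $m$ at once. The argument combines a descent at $\ell$ with a parity theorem of Nekov\'a\v r.

It follows that $J_0(\ell^m)(\QQ)$ is killed by an explicit combination of correspondences whose degrees do not depend on $m$. In \S\ref{S:low}, we apply this combination to the Galois orbit of a point. If the degree of the point is less than a fixed multiple of the gonality, the resulting divisor must vanish. We then find that either an end of the chain \eqref{E:chain} can be removed so that the degree drops by a factor of exactly $\ell$, or the interior of the chain is conjugate to its dual. This proves Theorem~\ref{T:main}(\ref{T:main i}).

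In \S\ref{S:group}, we prove two lemmas on subgroups of $\PGL_2(\ZZ_\ell)$. We use the first in \S\ref{S:main proof} to limit how often the second alternative can block the shortening of the chain, which gives Theorem~\ref{T:main}(\ref{T:main ii}). Theorem~\ref{T:ell-adic} and its corollary are proved in \S\ref{S:ell-adic proof}.

\subsection{Related results}

Over $\QQ$, the cyclic isogenies were determined by Mazur \cite{Mazur} and Kenku \cite{Kenku}, and the $\ell$-adic index was bounded by Arai \cite{Arai}. Most of the exceptional sets of \cite{SZ} for small $\ell$ were computed by Rouse, Sutherland and Zureick-Brown \cite{RSZB}; see \cite{AZB} for the completion of the case $\ell=7$. For $K$ varying over the fields of degree $d$, I do not know of a published bound that is polynomial in $d$ for either of the quantities considered here.

As reported in \cite{Turcas}, Alp\"oge and a colleague have announced proofs of Vojta's conjecture and of the statement that the mod $\ell$ image contains $\SL_2(\FF_\ell)$ once $\ell$ exceeds a large constant times $d^4$. That statement concerns large primes rather than high powers of a fixed prime. We make no use of the announcement.

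The idea of applying a correspondence that kills the Mordell--Weil group and comparing the result with the gonality is not new. It was used for $X_1(p)$ by Derickx, Kamienny, Stein and Stoll \cite{DKSS}, and by Derickx and Stoll \cite{DS} to obtain bounds for torsion primes that are conditional on hypotheses about analytic ranks. The descent in \S\ref{S:ranks} is of the kind familiar from the study of fine Selmer groups \cite{CS}. The contribution here is to combine these ideas in the tower $X_0(\ell^m)$, and to extract bounds from the resulting identities between divisors.

\subsection*{Notation and Terminology}

Throughout, $\ell\in\{3,5,7,11\}$ unless stated otherwise; note that $C_\ell>\ell^5$ for these primes. We write $\ord$ for the $\ell$-adic valuation and $\omega$ for the reduction of $\chi$ modulo $\ell$. The \defi{degree} of an algebraic point of a curve over $\QQ$ is the size of its $\Gal_\QQ$-orbit. A \defi{non-CM point} of a modular curve is an algebraic point that is neither a cusp nor a CM point. For a divisor $D$ over $\Qbar$, we denote by $\|D\|$ the sum of the absolute values of its coefficients. All newforms have weight $2$ and trivial character.

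\section{Modular curves and isogeny trees}\label{S:modular}

\subsection{The tree of an isogeny class}\label{SS:tree}

Fix a non-CM elliptic curve $E$ over $\Qbar$, and let $V$ be its rational $\ell$-adic Tate module. Let $\calT$ be the $(\ell+1)$-regular tree whose vertices are the homothety classes of lattices in $V$. The vertices correspond to the cyclic subgroups $C\subseteq E$ of $\ell$-power order. The curves $E/C$ are pairwise non-isomorphic, since $\Hom(E,E/C)$ is free of rank $1$ and is generated by the quotient map. We may therefore identify the vertices of $\calT$ with the $j$-invariants of these curves.

A non-backtracking path $(v_0,\ldots,v_m)$ in $\calT$ defines a non-CM point of $X_0(\ell^m)$. Distinct paths give distinct points, and every non-CM point arises in this way for some $E$. An element of $\Gal_\QQ$ fixes the point if and only if it fixes every $v_i$.

The stabilizer in $\Gal_\QQ$ of a vertex acts on $\calT$ through a continuous homomorphism to $\PGL(V)$. To see this, choose a model of the corresponding curve over its field of moduli and consider the action on its cyclic subgroups. Since $\PGL(V)$ acts faithfully on $\calT$, the homomorphisms attached to two vertices agree where both are defined.

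\subsection{Correspondences}

For $m\ge2$, let
\[
\pi_-,\ \pi_+\colon X_0(\ell^m)\to X_0(\ell^{m-1})
\]
be the two degeneracy maps; they forget the first and the last vertex of a path, respectively. They are defined over $\QQ$ and have degree $\ell$, and their fibers over non-CM points consist of $\ell$ distinct points. Put $A_\pm:=\pi_\pm^*\pi_{\pm*}$. Thus $A_-$ sends a path to the sum of the $\ell$ paths that agree with it except possibly in the first vertex, and $A_+$ does the same for the last vertex. If $m\ge3$, then $A_-$ and $A_+$ commute on divisors supported at non-CM points, since the two end vertices can be chosen independently.

The Atkin--Lehner involution $w$ of $X_0(\ell^m)$ reverses paths. It is defined over $\QQ$, and for $m\ge1$ it fixes no non-CM point. We also use the Hecke correspondence $T_2$, which has degree $3$.

\begin{lemma}\label{L:T2}
\hfill
\begin{enumerate}
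\item\label{L:T2 i} The operator $2(T_2-3)$ kills the torsion subgroup of $J_0(\ell^m)(\QQ)$.
\item\label{L:T2 ii} The operator $T_2-3$ is injective on divisors supported at non-CM points.
\end{enumerate}
\end{lemma}
\begin{proof}
The Jacobian $J_0(\ell^m)$ has good reduction at $2$, and $T_2$ acts as $3$ on its $\FF_2$-points by the Eichler--Shimura relation. Hence $T_2-3$ sends a rational torsion point to a torsion point of the formal group $\hat J(2\ZZ_2)$. Such a point is killed by $2$, because $\hat J(4\ZZ_2)$ is torsion-free and contains $2\hat J(2\ZZ_2)$. This proves (\ref{L:T2 i}).

The correspondence $T_2$ is symmetric, and it makes the set of non-CM points into a $3$-regular graph. Every component is infinite, since the quotients of a non-CM curve by its cyclic subgroups of $2$-power order are pairwise non-isomorphic. A divisor killed by $T_2-3$ is a harmonic function of finite support on this graph, so it is zero by the maximum principle.
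\end{proof}

\subsection{Gonality}

\begin{lemma}\label{L:gonality}
A non-constant function in $\QQ(X_0(\ell^m))$ has degree greater than $\ell^m/60$.
\end{lemma}
\begin{proof}
This is Ogg's argument. The curve $X_0(\ell^m)$ has good reduction at $2$, and its supersingular points and cusps give $\#X_0(\ell^m)(\FF_4)>\ell^m/12$; see \cite{Ogg}. If there is a function of degree $\delta\geq 1$ over $\QQ$, then there is a non-constant function of degree at most $\delta$ over $\FF_2$; see \cite{Frey}. Therefore $\#X_0(\ell^m)(\FF_4)\le\delta\cdot\#\PP^1(\FF_4)=5\delta$.
\end{proof}

\section{Ranks of modular Jacobians}\label{S:ranks}

For a newform $f$, let $A_f/\QQ$ be the associated abelian variety, and let $\varepsilon_f=\pm1$ be the sign in the functional equation of $L(f,s)$. The goal of this section is the following.

\begin{proposition}\label{P:rank}
Let $f$ be a newform whose level is a power of $\ell$. If $\varepsilon_f=+1$, then $A_f(\QQ)$ is finite.
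\end{proposition}

Let $G_S$ be the Galois group of the maximal extension of $\QQ$ unramified outside $\ell$ and $\infty$. Let $L$ be the coefficient field of $f$, choose a prime $\mathfrak l$ of $L$ above $\ell$, and let $V_f$ be the $\mathfrak l$-adic rational Tate module of $A_f$. It is an irreducible two-dimensional representation of $G_S$ over $L_{\mathfrak l}$ with determinant~$\chi$. We use three published results.

\begin{itemize}
\item[(a)] (Nekov\'a\v r \cite[Theorem~B]{Nekovar}.) For any newform $f$ of weight $2$ on $\Gamma_0(N)$ and any $\mathfrak l\nmid2$, the dimension of the Bloch--Kato Selmer group $H^1_{\rm f}(\QQ,V_f)$ is congruent to $\ord_{s=1}L(f,s)$ modulo~$2$.
\item[(b)] (Khare \cite[Theorem~1.1]{Khare}, with the recipe for the weight in \cite{Serre87}.) If $\bar\rho\colon G_S\to\GL_2(\overline\FF_\ell)$ is continuous, odd and irreducible, then some twist $\bar\rho\otimes\omega^i$ arises from a cuspidal eigenform on $\SL_2(\ZZ)$ of weight at most $\ell+1$.
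\item[(c)] (Creutz and Miller \cite{CM}; see also \cite{LW}.) The full Birch and Swinnerton-Dyer conjecture holds for elliptic curves over $\QQ$ of conductor less than $5000$ and analytic rank at most $1$.
\end{itemize}

\begin{lemma}\label{L:criterion}
Let $\ell$ be any odd prime. Suppose that $H^2(G_S,M)=0$ for every composition factor $M$ of every continuous representation $G_S\to\GL_2(\overline\FF_\ell)$ with determinant $\omega$. Then the conclusion of Proposition~\ref{P:rank} holds for $\ell$.
\end{lemma}
\begin{proof}
Let $T\subseteq V_f$ be a stable lattice. The hypothesis gives $H^2(G_S,T/\mathfrak lT)=0$. The module $H^2(G_S,T)$ is finitely generated, and its quotient by $\mathfrak l$ embeds in $H^2(G_S,T/\mathfrak lT)$. It therefore vanishes, and so does $H^2(G_S,V_f)$. We also have $H^0(G_S,V_f)=0$.

By Tate's Euler characteristic formula \cite[(8.7.4)]{NSW}, the dimension of $H^1(G_S,V_f)$ is then the dimension of the $(-1)$-eigenspace of complex conjugation on $V_f$, which is $1$. The subspace $H^1_{\rm f}(\QQ,V_f)$ thus has dimension at most $1$. If $\varepsilon_f=+1$, its dimension is even by (a), so it is zero. The Kummer map embeds $(A_f(\QQ)\otimes\QQ)\otimes_LL_{\mathfrak l}$ in this subspace, and hence $A_f(\QQ)$ is finite.
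\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:rank}]
We verify the hypothesis of Lemma~\ref{L:criterion}.

Suppose first that $M$ has dimension $1$. Then $G_S$ acts on $M$ by a power of $\omega$. Let $R:=\ZZ[\zeta_\ell,1/\ell]$. The field $\QQ(\zeta_\ell)$ has class number $1$, a single prime above $\ell$ and no real place, so the Picard group and the Brauer group of $R$ are trivial. The Kummer sequence gives $H^2(R,\mu_\ell)=0$. The subgroup of $G_S$ fixing $\zeta_\ell$ acts trivially on $M$ and on $\mu_\ell$, and has index prime to $\ell$. Hence $H^2(G_S,M)=0$.

Now suppose that $M$ has dimension $2$. There are no non-zero cusp forms on $\SL_2(\ZZ)$ of weight less than $12$, and the space of weight $12$ has dimension $1$. By (b), we must have $\ell=11$, and $M$ is unique up to twisting by a power of $\omega$. Let $F_1$ be the elliptic curve $y^2+y=x^3-x^2$ of discriminant $-11$. The module $F_1[11]$ is absolutely irreducible, so $M\simeq F_1[11]\otimes\omega^i\otimes\overline\FF_{11}$, and comparing determinants gives $i\equiv0\pmod5$. Thus $M\simeq F[11]\otimes\overline\FF_{11}$, where $F$ is either $F_1$ or its quadratic twist $F_2$ by $-11$. In Cremona's tables \cite{Cremona} these curves lie in the isogeny classes 11a and 121d. Both have analytic rank $0$ and no rational point of order $11$, and the conjectural order of their Tate--Shafarevich groups is $1$. By (c), their $11$-Selmer groups are trivial.

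We next check that $F(\QQ_{11})[11]=0$. Over $\QQ_{11}$, the curve $F_1$ is a Tate curve whose parameter $q$ has valuation $1$, and $\QQ_{11}^\times/q^\ZZ$ has no element of order $11$. The composition factors of $F_2[11]$ over $\QQ_{11}$ are $\omega^6$ and $\omega^5$, which are both non-trivial. Local duality now gives $H^2(\QQ_{11},F[11])=0$.

By Poitou--Tate duality \cite[(8.6.7)]{NSW}, the group $H^2(G_S,F[11])$ is therefore dual to the kernel of $H^1(G_S,F[11])\to H^1(\QQ_{11},F[11])$. Since $F$ has good reduction away from $11$, this kernel lies in the $11$-Selmer group, so it is zero.
\end{proof}

\section{Points of low degree}\label{S:low}

Fix a non-CM point of $X_0(\ell^n)$, given by a path $(v_0,\ldots,v_n)$ in a tree $\calT$. By an \defi{interval} we mean a set $I=[i,j]$ with integers $0\le i<j\le n$; its \defi{length} is $j-i$. Let $x_I\in X_0(\ell^{j-i})$ be the point given by $(v_i,\ldots,v_j)$, let $d(I)$ be its degree, and define
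\[
\tau(I):=\ell^{j-i}/d(I).
\]
If $I'\subseteq I$, then $\QQ(x_{I'})\subseteq\QQ(x_I)$, so $d(I')$ divides $d(I)$. An interval with $\tau(I)>C_\ell$ has length at least $6$.

An interval $I=[i,j]$ of length at least $2$ \defi{branches on the left} if $d(I)=\ell\cdot d([i+1,j])$, and \defi{branches on the right} if $d(I)=\ell\cdot d([i,j-1])$. We say that it \defi{branches} if one of these holds; removing the corresponding end then leaves $\tau$ unchanged. An interval $I$ is \defi{reversible} if $w(x_I)$ is conjugate to $x_I$ over $\QQ$.

\begin{proposition}\label{P:key}
Let $I=[i,j]$ be an interval with $\tau(I)>C_\ell$. Then $I$ branches or $[i+1,j-1]$ is reversible.
\end{proposition}
\begin{proof}
Put $m:=j-i$, and let $D$ be the divisor on $X_0(\ell^m)$ that is the sum of the conjugates of $x_I$. Define
\[
Z:=(\ell-A_-)(\ell-A_+)D.
\]
This divisor has degree $0$, is defined over $\QQ$, and is supported at non-CM points. Each factor $\ell-A_\pm$ multiplies $\|\cdot\|$ by at most $2(\ell-1)$, so $\|Z\|\le4(\ell-1)^2d(I)$.

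Since $\pi_{\pm*}A_\pm=\ell\,\pi_{\pm*}$ and the two factors commute, we have $\pi_{-*}Z=\pi_{+*}Z=0$. The identity component of $\ker\pi_{-*}\cap\ker\pi_{+*}$ is the new subvariety $J^{\rm new}$ of $J_0(\ell^m)$, so a positive multiple of the class of $Z$ lies in $J^{\rm new}(\QQ)$. The variety $J^{\rm new}$ is isogenous to a product of factors $A_f$, with $f$ a newform of level $\ell^m$, and $w$ acts on $A_f$ as $-\varepsilon_f$. Hence $(1-w)J^{\rm new}$ has finitely many rational points by Proposition~\ref{P:rank}, and the class of $(1-w)Z$ is torsion. By Lemma~\ref{L:T2}(\ref{L:T2 i}),
\[
W:=2(T_2-3)(1-w)Z
\]
is the divisor of a function in $\QQ(X_0(\ell^m))$. The degree of this function is
\[
\tfrac12\|W\|\le\tfrac12\cdot2\cdot6\cdot2\cdot\|Z\|\le48(\ell-1)^2d(I)=\frac{C_\ell\, d(I)}{60}<\frac{\ell^m}{60}.
\]
The function is constant by Lemma~\ref{L:gonality}, so $W=0$. Lemma~\ref{L:T2}(\ref{L:T2 ii}) now gives an equality of divisors $Z=wZ$.

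Suppose that $[i+1,j-1]$ is not reversible. Let $\pi\colon X_0(\ell^m)\to X_0(\ell^{m-2})$ be the map that forgets both ends of a path, and put $y:=\pi(x_I)$. The support of $Z$ lies above the Galois orbit of $y$, and the support of $wZ$ lies above the Galois orbit of $w(y)$. These orbits are disjoint, so $Z=0$.

The fiber $\pi^{-1}(y)$ consists of $\ell^2$ points, indexed by the $\ell$ choices $a$ of a first vertex and the $\ell$ choices $b$ of a last vertex. Let $\phi(a,b)\in\{0,1\}$ be the corresponding coefficient of $D$. The vanishing of $Z$ on this fiber says that
\[
\ell^2\phi(a,b)=\ell\sum_{b'}\phi(a,b')+\ell\sum_{a'}\phi(a',b)-\sum_{a',b'}\phi(a',b').
\]
Thus $\phi$ is the sum of a function of $a$ and a function of $b$. If both were non-constant, then $\phi$ would take at least three values. So $\phi$ is independent of $a$ or independent of $b$. This means that for one of the two signs, all $\ell$ points of $\pi_\pm^{-1}(\pi_\pm(x_I))$ are conjugate to $x_I$. Therefore $I$ branches.
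\end{proof}

\begin{lemma}\label{L:reversible}
\hfill
\begin{enumerate}
\item\label{L:reversible i} If $I=[i,j]$ is reversible, then $d(I)$ is even and the $j$-invariants $v_i$ and $v_j$ are conjugate.
\item\label{L:reversible ii} All reversible intervals have the same midpoint.
\end{enumerate}
\end{lemma}
\begin{proof}
If $I$ is reversible, then $w$ preserves the Galois orbit of $x_I$ and has no fixed point in it, so $d(I)$ is even. An automorphism that takes $x_I$ to $w(x_I)$ takes $v_i$ to $v_j$. This proves (\ref{L:reversible i}).

The subgroup of $\Gal_\QQ$ that preserves $\calT$ acts on it with finite orbits. It therefore fixes a point $o$ of the metric tree, namely the center of the convex hull of an orbit. Let $t\in[0,n]$ be the position of the point of our path nearest to $o$. The distance from $v_i$ to $o$ is $|i-t|$ plus a constant. If $[i,j]$ is reversible, then $v_i$ and $v_j$ are equally far from $o$, and hence $(i+j)/2=t$.
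\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(\ref{T:main i})]
Suppose that $\ell^n>C_\ell d$, and consider the path given by \eqref{E:chain}. Every $d(I)$ divides $d$, so $\tau([0,n])>C_\ell$. Under either hypothesis, Lemma~\ref{L:reversible}(\ref{L:reversible i}) shows that no interval is reversible. Let $I$ be a shortest interval with $\tau(I)>C_\ell$. It branches by Proposition~\ref{P:key}, so there is a shorter interval with the same value of $\tau$. This is a contradiction.
\end{proof}

\section{Group theoretic lemmas}\label{S:group}

Fix a basis $e_1,e_2$ of $V$, and identify $\PGL(V)$ with $\PGL_2(\QQ_\ell)$. For $i\in\ZZ$, let $u_i\in\calT$ be the class of the lattice $\ZZ_\ell e_1+\ell^i\ZZ_\ell e_2$. For $r\ge1$, the vertices at distance $r$ from $u_0$ correspond to the points of $\PP^1(\ZZ/\ell^r\ZZ)$. Under this correspondence $u_{-r}$ is $(0:1)$ and $u_r$ is $(1:0)$.

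Let $P$ be the kernel of $\PGL_2(\ZZ_\ell)\to\PGL_2(\FF_\ell)$; it is a pro-$\ell$ group. Since $\ell$ is odd, each $g\in P$ has a unique representative
\[
1+X,\qquad X=\begin{pmatrix}a&b\\c&-a\end{pmatrix},\qquad a,b,c\in\ell\ZZ_\ell.
\]
It sends $(0:1)$ to $(x(g):1)$ and $(1:0)$ to $(1:y(g))$, where
\[
x(g):=\frac{b}{1-a}\qquad\text{and}\qquad y(g):=\frac{c}{1+a}.
\]
In particular, $g$ fixes $u_{-r}$ if and only if $\ord(b)\ge r$, and it fixes $u_r$ if and only if $\ord(c)\ge r$.

\begin{lemma}\label{L:one parameter}
Let $g=1+X$ be as above, and let $H$ be the closed subgroup of $P$ that it generates.
\begin{enumerate}
\item\label{L:one parameter i} We have $H=\{1+\mu X:\mu\in\ZZ_\ell\}$. Moreover, $x(H)=b\ZZ_\ell$ and $y(H)=c\ZZ_\ell$.
\item\label{L:one parameter ii} For each $\alpha\in\ZZ_\ell^\times$ with $\alpha\not\equiv-1\pmod\ell$, there is a $g'\in H$ such that
\[
x(g')=\alpha\,x(g)\qquad\text{and}\qquad\ord\big(y(g')-\alpha^{-1}y(g)\big)=\ord(c)+\ord(\alpha-1).
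\]
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix $X^2$ is the scalar $\delta:=a^2+bc\in\ell^2\ZZ_\ell$. The classes of the matrices $1+\mu X$ therefore form a group, with law $\mu*\mu'=(\mu+\mu')/(1+\delta\mu\mu')$. The sets $\ell^t\ZZ_\ell$ are subgroups of index $\ell^t$ for this law, and taking $\ell$-th powers raises valuations by exactly $1$. Hence $\mu=1$ is a topological generator. The second claim in (\ref{L:one parameter i}) holds because the maps $\mu\mapsto\mu/(1\mp\mu a)$ permute $\ZZ_\ell$.

For (\ref{L:one parameter ii}), define $\mu\in\ZZ_\ell^\times$ by $\mu^{-1}=a+(1-a)/\alpha$, and put $g':=1+\mu X$. Then $x(g')=b/(\mu^{-1}-a)=\alpha\,x(g)$. We also have
\[
y(g')=\frac{c}{\mu^{-1}+a}\qquad\text{and}\qquad\alpha^{-1}y(g)=\frac{c}{\alpha(1+a)}.
\]
The two denominators are units, and their difference is
\[
\alpha(1+a)-(\mu^{-1}+a)=\alpha^{-1}(\alpha-1)\big(\alpha+1+a(\alpha-1)\big).
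\]
The last factor is a unit, since $\alpha\not\equiv-1$ and $a\equiv0$ modulo $\ell$.
\end{proof}

\begin{lemma}\label{L:index}
Let $\Gamma$ be an open subgroup of $P$ that contains $h=\smallmat{\alpha}{0}{0}{1}$, where $\alpha\neq 1$ and $\ord(\alpha-1)=k\ge1$. Let $r$ and $s$ be the largest integers for which $\Gamma$ fixes $u_{-r}$ and $u_s$. Then
\[
[P:\Gamma]\le\ell^{r+s+2k-3}.
\]
\end{lemma}
\begin{proof}
The group $P$ acts transitively on the disc $\{(x:1):x\in\ell\ZZ_\ell\}$; let $P_1$ be the stabilizer of $(0:1)$. The group $P_1$ acts transitively on the disc $\{(1:y):y\in\ell\ZZ_\ell\}$, and the stabilizer $P_2$ of $(1:0)$ is the diagonal subgroup of $P$. Both actions are by isometries, so they preserve the Haar measures of total mass $1$ on the discs. It follows that $[P:\Gamma]^{-1}$ is the product of three numbers: the measure of $x(\Gamma)$, the measure of $y(\Gamma\cap P_1)$, and $[P_2:\Gamma\cap P_2]^{-1}$.

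Some element of $\Gamma$ has $\ord(b)=r$, so the first number is at least $\ell^{1-r}$ by Lemma~\ref{L:one parameter}(\ref{L:one parameter i}). The third is at least $\ell^{1-k}$, since $h\in\Gamma$.

For the second, choose $g\in\Gamma$ with $\ord(c)=s$, and let $g'$ be as in Lemma~\ref{L:one parameter}(\ref{L:one parameter ii}). We have $x(hgh^{-1})=\alpha\,x(g)$ and $y(hgh^{-1})=\alpha^{-1}y(g)$. Hence $g'':=(g')^{-1}hgh^{-1}$ lies in $\Gamma\cap P_1$ and satisfies $\ord(y(g''))=s+k$. By Lemma~\ref{L:one parameter}(\ref{L:one parameter i}), the second number is at least $\ell^{1-s-k}$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}(\ref{T:main ii})}\label{S:main proof}

We use the notation of \S\ref{S:low} for the path given by \eqref{E:chain}. We may assume that the depth $k$ is less than $n$, since otherwise there is nothing to prove.

For an interval $I$, let $\Gamma_I\subseteq\PGL(V)$ be the image of $\Gal_{\QQ(x_I)}$, as in \S\ref{SS:tree}. It is a compact group. If $I\subseteq I'$, then $\Gamma_{I'}$ consists of the elements of $\Gamma_I$ that fix $v_i$ for all $i\in I'$. The interval $[i,j]$ branches on the right if and only if $\Gamma_{[i,j-1]}$ acts transitively on the $\ell$ neighbors of $v_{j-1}$ other than $v_{j-2}$, and similarly on the left.

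\begin{lemma}\label{L:propagate}
Let $[i,j]$ be an interval of length at least $5$ such that $[i+1,j]$ branches. Let $s\ge k$ be an integer such that $[i-s,j+s]$ is an interval. Then $[i-s,j+s]$ branches.
\end{lemma}
\begin{proof}
For this proof only, translate the indices of the path so that $i\le-3$ and $j\ge2$. Choose the basis in \S\ref{S:group} so that $v_t=u_t$ for every vertex $v_t$ of the path.

If $I$ contains $[-1,1]$, then $\Gamma_I$ is diagonal modulo $\ell$, so $\Gamma_I\cap P$ is a normal pro-$\ell$ subgroup of index prime to $\ell$. Hence $\Gamma_I$ is transitive on a stable set of $\ell$ vertices if and only if $\Gamma_I\cap P$ moves one of them, and in that case $\Gamma_I\cap P$ moves each of them.

Suppose first that $[i+1,j]$ branches on the left. Then there is an element $1+X\in\Gamma_{[i+2,j]}\cap P$ that moves $v_{i+1}$; it has $\ord(b)=-i-2$ and $\ord(c)\ge j$. By Lemma~\ref{L:one parameter}(\ref{L:one parameter i}), the same group contains $1+\ell^{s+1}X$. This element fixes $v_{i-s+1},\ldots,v_{j+s}$ and moves $v_{i-s}$. So $[i-s,j+s]$ branches on the left.

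Now suppose that $[i+1,j]$ branches on the right. Put $\Gamma:=\Gamma_{[i+1,j-1]}$. There is an element $1+X\in\Gamma\cap P$ with $\ord(b)\ge-i-1$ and $\ord(c)=j-1$. Then $g:=1+\ell^{s-k}X$ lies in $\Gamma\cap P$ and satisfies
\begin{equation}\label{E:valuations}
\ord(x(g))\ge(s-i)-(k+1),\qquad\ord(y(g))=(j+s)-(k+1).
\end{equation}

By the definition of the depth, there is a $\sigma\in\Gal_K$ with $\ord(\theta(\sigma)^2-1)=k$. If $\theta(\sigma)\equiv-1\pmod\ell$, we replace $\sigma$ by $\sigma^2$; this does not change the valuation, since $\ell$ is odd. The image $h$ of $\sigma$ in $\PGL(V)$ fixes the whole path and lies in $\Gamma$. It is represented by a matrix $\smallmat{h_1}{h_2}{h_3}{h_4}$ with $h_1,h_4\in\ZZ_\ell^\times$ and
\begin{equation}\label{E:h}
\ord(h_2)\ge s-i\ge k+1,\qquad\ord(h_3)\ge j+s\ge k+1.
\end{equation}
Put $\alpha:=h_1/h_4$. Rescaling $e_1$ and $e_2$ gives a basis of the Tate module of $E$ in which this matrix has the same diagonal entries and is upper triangular modulo $\ell^n$. So $\alpha\equiv\theta(\sigma)\pmod{\ell^n}$. It follows that $\alpha\not\equiv-1\pmod\ell$ and $\ord(\alpha-1)=k$.

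From \eqref{E:valuations} and \eqref{E:h} we obtain
\[
\frac{h_1x(g)+h_2}{h_3x(g)+h_4}\equiv\alpha\,x(g)\pmod{\ell^{s-i}},\qquad
\frac{h_3+h_4y(g)}{h_1+h_2y(g)}\equiv\alpha^{-1}y(g)\pmod{\ell^{j+s}}.
\]
Since $h^{-1}$ fixes the path, the element $hgh^{-1}\in\Gamma\cap P$ sends $v_{i-s}$ to the vertex $(\alpha\,x(g):1)$ modulo $\ell^{s-i}$, and sends $v_{j+s}$ to the vertex $(1:\alpha^{-1}y(g))$ modulo $\ell^{j+s}$. By Lemma~\ref{L:one parameter}(\ref{L:one parameter ii}), there is a $g'\in\Gamma\cap P$ with
\[
x(g')=\alpha\,x(g)\qquad\text{and}\qquad\ord\big(y(g')-\alpha^{-1}y(g)\big)=j+s-1.
\]
Thus $g'$ and $hgh^{-1}$ agree on $v_{i-s}$ and on $v_{j+s-1}$, but not on $v_{j+s}$. The element $(g')^{-1}hgh^{-1}$ therefore lies in $\Gamma_{[i-s,j+s-1]}\cap P$ and moves $v_{j+s}$. So $[i-s,j+s]$ branches on the right.
\end{proof}

We can now finish the proof. Suppose that $\ell^n>C_\ell\,\ell^{k+1}d$, so that $\tau([0,n])>C_\ell\,\ell^{k+1}$. Starting from $[0,n]$, we shorten the interval one step at a time as follows.
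\begin{itemize}
\item If the current interval branches, remove an end at which it branches. This leaves $\tau$ unchanged.
\item Otherwise, call the current interval a \defi{stall} and remove its left end. This divides $\tau$ by at most~$\ell$.
\end{itemize}
As long as at most $k+1$ stalls have been passed, we have $\tau>C_\ell$, and the length is at least $6$. The length decreases at each step, so at least $k+1$ stalls occur. Let $B_0\supsetneq\cdots\supsetneq B_k=[i,j]$ be the first $k+1$ of them.

By Proposition~\ref{P:key}, removing both ends from any $B_t$ gives a reversible interval. The $B_t$ therefore have a common midpoint by Lemma~\ref{L:reversible}(\ref{L:reversible ii}), and so $B_0=[i-s,j+s]$ for some $s\ge k$. The interval $[i+2,j-1]$ has a different midpoint, so it is not reversible. Since $\tau([i+1,j])>C_\ell$, Proposition~\ref{P:key} shows that $[i+1,j]$ branches. Then $B_0$ branches by Lemma~\ref{L:propagate}, which contradicts that $B_0$ is a stall. \qed

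\section{Proof of Theorem~\ref{T:ell-adic}}\label{S:ell-adic proof}

View $G_E$ as a subgroup of $\PGL(V)$; it is an open subgroup of the stabilizer $U$ of the vertex corresponding to $E$, and we must bound $[U:G_E]$. Choose the basis in \S\ref{S:group} so that the given element has image $h=\smallmat{\alpha}{0}{0}{1}$. Then $\Gamma:=G_E\cap P$ is an open subgroup of $P$ containing $h$. Let $K'$ be the corresponding extension of $K$; it has degree $[G_E:\Gamma]\,d$ over $\QQ$.

Let $r$ and $s$ be as in Lemma~\ref{L:index}. The group $\Gal_{K'}$ fixes $u_{-r}$, $u_s$ and the vertex corresponding to $E$. So $u_{-r}$ corresponds to a quotient of $E$ that is defined over $K'$ and has a cyclic isogeny of degree $\ell^{r+s}$ over $K'$. The character $\theta$ of this isogeny takes the value $\alpha$ modulo $\ell^{r+s}$, so its depth is at most $k$. Theorem~\ref{T:main}(\ref{T:main ii}) gives
\begin{equation}\label{E:diameter}
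\ell^{r+s}\le C_\ell\,\ell^{k+1}[G_E:\Gamma]\,d.
\end{equation}

The group $\PGL(V)$ is unimodular and acts transitively on the vertices of $\calT$, so $U$ and the stabilizer of $u_0$ have the same Haar measure. Both contain $\Gamma$. Using Lemma~\ref{L:index}, we find that
\[
[U:G_E]\,[G_E:\Gamma]=\#\PGL_2(\FF_\ell)\cdot[P:\Gamma]\le\ell^{r+s+2k}.
\]
Together with \eqref{E:diameter}, this gives $[U:G_E]\le C_\ell\,\ell^{3k+1}d$. \qed

\begin{proof}[Proof of Corollary~\ref{C:ordinary}]
Let $\mathcal I\subseteq\Gal_K$ be an inertia group at the given prime. By the hypothesis on the reduction, $\mathcal I$ preserves a line in $V$ and acts on the quotient through a character $\eta\colon\mathcal I\to\ZZ_\ell^\times$ of finite order. It acts on the line through $\chi\eta^{-1}$, and we have $\eta^{\ell-1}=1$ because $\ell$ is odd.

The index of $\chi(\mathcal I)$ in $\ZZ_\ell^\times$ divides the ramification index, so there is a $\sigma\in\mathcal I$ with $\chi(\sigma)=1+\ell e$. The eigenvalues of $\rho_{E,\ell^\infty}(\sigma^{\ell-1})$ are $(1+\ell e)^{\ell-1}$ and $1$. Theorem~\ref{T:ell-adic} therefore applies with $\ell^k=\ell e$.
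\end{proof}

\end{document}
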